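\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Pseudo-isomorphisms over finite fields]{Pseudo-isomorphisms of smooth projective varieties over finite fields}
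\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, we construct a smooth projective variety $X$ over a finite field of characteristic $p$ whose group of pseudo-automorphisms over $\Fbar$ is free of infinite rank. We also show that no algorithm decides whether a given smooth projective variety over that finite field is isomorphic to $X$ in codimension one. This remains true if the given variety comes with a birational map to $X$. The corresponding questions for biregular maps are not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a birational map between smooth projective varieties is a \emph{pseudo-isomorphism}, or an \emph{isomorphism in codimension one}, if neither the map nor its inverse contracts a divisor. The pseudo-isomorphisms from $X$ to itself form a group $\PsAut(X)$. It lies between $\Aut(X)$ and $\Bir(X)$, and it acts on the Picard group of $X$.

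Two basic questions about isomorphisms of projective varieties are whether the group of components of $\Aut(X)$ is finitely generated, and whether an algorithm can decide if two varieties are isomorphic. The first was answered negatively by Lesieutre \cite{Les18}. Counterexamples of dimension two were found by Dinh and Oguiso \cite{DO}, by Oguiso \cite{Og} in odd characteristic, and by Dinh, Oguiso, Yu and Zhou \cite{DOYZ} among rational surfaces. The second question is discussed by Poonen in \cite{Po14}. He proved in \cite{Po11} that one cannot decide whether some automorphism maps a given point into a given subvariety.

As far as we know, both questions are open for smooth projective varieties of arbitrary dimension over $\Fbar$. The usual way of producing a complicated automorphism group is to blow up a point with a complicated stabilizer. Over $\Fbar$ this gives nothing, because a finitely generated group of automorphisms has only finite orbits (compare \cite[Theorem 11]{Les20}). Accordingly, Oguiso's example needs an element transcendental over $\bbF_p$, and he shows in \cite{Og} that, for odd $p$, smooth projective surfaces over $\Fbar$ birational to K3 surfaces have finitely generated automorphism groups.

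In this paper, we answer both questions over $\Fbar$ for isomorphisms in codimension one, in every characteristic.

\begin{MainTheorem}
Let $p$ be a prime. There are a finite field $\bbF_q$ of characteristic $p$ and a computable sequence $X, X^{(1)}, X^{(2)}, \dots$ of smooth projective geometrically integral varieties over $\bbF_q$ with the following properties.
\begin{enumerate}
\item The group $\PsAut(X_{\Fbar})$ is free of countably infinite rank, and all its elements are defined over $\bbF_q$.
\item The set of all $i$ such that $X^{(i)}$ is pseudo-isomorphic to $X$ over $\bbF_q$ is not recursive. The set does not change if $\bbF_q$ is replaced by $\Fbar$.
\end{enumerate}
All these varieties are explicit iterated blow-ups of one smooth projective variety with globally generated canonical bundle.
\end{MainTheorem}

Here, \emph{computable} means that an algorithm produces homogeneous equations for $X^{(i)}$ from $i$. Since birational maps between the members of the sequence are known, we obtain the following.

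\begin{Corollary}
No algorithm decides whether two smooth projective varieties over $\Fbar$ are isomorphic in codimension one. This holds even if one variety is fixed and of non-negative Kodaira dimension, and a birational map between the two is part of the input.
\end{Corollary}

\begin{Remark}
The Main Theorem falls short of the two questions for biregular maps. Our varieties have no non-trivial automorphisms, and it is easy to tell which of them are isomorphic (see Remark \ref{R biregular}).
\end{Remark}

\section{Generalities}

In this section, we collect the facts on pseudo-isomorphisms and on groups generated by involutions that we need. Varieties are defined over $k = \Fbar$.

\subsection{Pseudo-isomorphisms of blow-ups}

We identify a prime divisor on a smooth variety with the corresponding discrete valuation of the function field. A birational map between smooth projective varieties is then a pseudo-isomorphism if and only if it matches their sets of prime divisors. For a birational morphism $X \to Y$, we write $\Exc(X/Y)$ for the finite set of valuations of $k(Y)$ given by the exceptional prime divisors. The next lemma is standard. We include a proof that does not use resolution of singularities.

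\begin{Lemma}\label{L blowup}
Let $Y$ be a smooth projective variety such that $\omega_Y$ is globally generated.
\begin{enumerate}
\item We have $\Bir(Y) = \PsAut(Y)$.
\item Let $X \to Y$ and $X' \to Y$ be birational morphisms from smooth projective varieties. The pseudo-isomorphisms $X \dashrightarrow X'$ are exactly the $g \in \Bir(Y)$ that map $\Exc(X/Y)$ onto $\Exc(X'/Y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every $g \in \Bir(Y)$ is defined in codimension one, so pull-back of forms gives a bijection $g^*$ of $H^0(Y,\omega_Y)$. Suppose that $g$ contracts a prime divisor $D$. Then $g$ is not \'etale at the generic point of $D$, so every form in the image of $g^*$ vanishes along $D$. This contradicts global generation. The same applies to $g^{-1}$, which proves (1).

The set of prime divisors on $X$ is the disjoint union of $\Exc(X/Y)$ and the set of prime divisors on $Y$, and likewise for $X'$. Hence (2) follows from (1).
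\end{proof}

\subsection{Universal Coxeter groups}

Let $W_n$ be the free product of $n$ groups of order two. We use two such groups. The standard generators of $W_n$ are denoted by $\sigma_1,\dots,\sigma_n$, and those of $W_l$ by $s_1,\dots,s_l$.

\begin{Definition}
Let $n \geq l \geq 4$. A homomorphism $\rho: W_n \to W_l$ is a \emph{reflection homomorphism} if $\rho(\sigma_i) = s_i$ for $i \leq l$, and every $\rho(\sigma_i)$ is conjugate to one of $s_1,\dots,s_l$.
\end{Definition}

The following is Mihailova's fiber product construction \cite{Mi}, adapted so that all generators are pairs of reflections.

\begin{Lemma}\label{L Mihailova}
There are integers $n \geq l \geq 4$ and reflection homomorphisms $\rho_1,\rho_2: W_n \to W_l$ such that:
\begin{enumerate}
\item membership in the subgroup $L = \rho_2(\ker \rho_1)$ of $W_l$ is undecidable;
\item the group $\ker\rho_1 \cap \ker\rho_2$ is free of countably infinite rank.
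\end{enumerate}
\end{Lemma}

\begin{proof}
We first find a finitely presented group $G$ with unsolvable word problem that has trivial center and is generated by involutions. By the Novikov--Boone theorem \cite[Chapter IV]{LS}, some finitely presented group $Q_0$ has unsolvable word problem. The group $Q_0 * \bbZ$ is generated by finitely many elements of infinite order. Amalgamate a copy of the perfect group $\SL_3(\bbZ)$ along each of these infinite cyclic subgroups. This embeds $Q_0$ in a finitely presented perfect group $Q_1$. The group $Q = Q_1 * Q_1$ is perfect and has trivial center.

Put $G = Q^3 \rtimes \mathfrak{S}_3$. It is finitely presented, contains $Q_0$, and has trivial center. The subgroup generated by the involutions is normal and contains $\mathfrak{S}_3$. Thus, it contains $(a,a^{-1},1)$, $(b,1,b^{-1})$ and their commutator $([a,b],1,1)$ for all $a,b \in Q$. So it is all of $G$.

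Write $G = W_l/N$ with $l \geq 4$, where $N$ is the normal closure of a finite set $R$. Consider the finite list of pairs
\[
(s_i,s_i) \quad (1 \leq i \leq l), \qquad (s_i, r s_i r^{-1}) \quad (1 \leq i \leq l,\ r \in R).
\]
Let $n$ be its length, and let $(\rho_1,\rho_2): W_n \to W_l \times W_l$ send $\sigma_i$ to the $i$-th pair. The image $M$ contains the diagonal, and $L = \{w \mid (1,w) \in M\}$.

Let $L'$ be the normal closure of the elements $s_i r s_i r^{-1}$. As $L$ is normal and contains these elements, we have $L' \subseteq L$. The two entries of each pair agree modulo $L'$, so $L = L'$. In particular, $L \subseteq N$ and $N/L$ is central in $W_l/L$. Since $G$ has trivial center, it follows that
\[
w \in N \iff s_i w s_i w^{-1} \in L \text{ for all } i.
\]
This proves (1).

By (1), the group $L$ is infinite. As $W_l$ is virtually free, $L$ contains an element of infinite order. Hence $M \supseteq L \times L$ contains $\bbZ^2$, which the virtually free group $W_n$ does not. Therefore $\Delta = \ker\rho_1 \cap \ker\rho_2$ is a non-trivial normal subgroup of infinite index in $W_n$. It consists of words of even length, because $\rho_1$ preserves the parity of the length. The words of even length form a free group, in which every non-trivial finitely generated normal subgroup has finite index \cite[Section I.3]{LS}. This proves (2).
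\end{proof}

Next, let $K = k(t)$ and $V = K^l$, with standard basis $e_1,\dots,e_l$. Consider the quadratic form
\[
\varphi(v) = \sum_i v_i^2 + t\sum_{i<j} v_i v_j
\]
and its polar form $b(u,v) = \varphi(u+v) - \varphi(u) - \varphi(v)$. If $\varphi(u) = 1$, then $r_u(v) = v - b(v,u)u$ is an isometry with $r_u^2 = \id$, also when $p = 2$. We let $W_l$ act on $V$ by $s_i \mapsto r_{e_i}$.

\begin{Lemma}\label{L hyperplane}
The hyperplane $U = \{v_1 + \dots + v_l = 0\}$ has trivial stabilizer in $W_l$.
\end{Lemma}

\begin{proof}
For a linear form $\eta$, put $\eta_i = \eta(e_i)$. Then $(\eta \circ s_j)_j = -\eta_j$, and $(\eta\circ s_j)_i = \eta_i - t\eta_j$ for $i \neq j$. Let $\xi = v_1 + \dots + v_l$, and let $w = s_{j_1}\cdots s_{j_r}$ be a reduced word with $r \geq 1$. By induction on $r$, the polynomial $(\xi \circ w)_i \in k[t]$ has degree $r-1$ if $i = j_r$, and degree $r$ otherwise. So $\xi \circ w$ is not proportional to $\xi$.
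\end{proof}

\section{Strategy of proof}

\subsection{Reduction to a realization statement}

The geometric content of the Main Theorem is the following.

\begin{Proposition}\label{P realization}
Let $\rho_1,\rho_2: W_n \to W_l$ be reflection homomorphisms. There are a finite field $\bbF_q \subseteq k$ and, defined over $\bbF_q$,
\begin{itemize}
\item a smooth projective variety $Y$ of dimension $2n+2$ with $\omega_Y$ globally generated,
\item a faithful action of $W_n$ on $Y$ by birational maps, and
\item smooth iterated blow-ups $X_w \to Y$ for $w \in W_l$, computable from $w$,
\end{itemize}
such that the pseudo-isomorphisms $X_w \dashrightarrow X_{w'}$ over $k$ are exactly the $\gamma \in W_n$ with
\[
\rho_1(\gamma) = 1 \quad \text{and} \quad \rho_2(\gamma) = w'w^{-1}.
\]
\end{Proposition}

To deduce the Main Theorem, apply Proposition \ref{P realization} to the homomorphisms of Lemma \ref{L Mihailova}. Let $X = X_1$, and let $X^{(i)}$ be the variety attached to the $i$-th reduced word of $W_l$ in a computable enumeration. Then $\PsAut(X) = \ker\rho_1 \cap \ker\rho_2$, which gives (1). Moreover, $X_w$ is pseudo-isomorphic to $X$ over $k$ if and only if $w \in L$, and every such pseudo-isomorphism is defined over $\bbF_q$. This gives (2).

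\subsection{Outline of the construction}

We take for $Y$ the total space of a family of hypersurfaces of multidegree $(2,\dots,2)$ in $(\bbP^1)^n$. Over the complex numbers, Cantat and Oguiso \cite{CO} showed that the birational automorphism group of a generic such hypersurface is $W_n$. We adapt their argument in Lemma \ref{L birational}.

The group $W_n$ fixes a singular point of a fiber if no coordinate line through that point lies in the fiber. It then acts on the tangent space of $(\bbP^1)^n$ by reflections with respect to the quadratic part of the equation. We prescribe two singular points, together with their quadratic parts, over a whole line in the base. The entries of the reflections then lie in $k(t)$, so orbits can be infinite although $k$ is algebraic over $\bbF_p$.

Finally, we record a hyperplane in each of the two tangent spaces by blowing up. Cutting a group down to a stabilizer by blowing up is the method of \cite{Les18} and \cite{DO}. Mihailova's groups were used to produce undecidable orbit problems for linear groups in \cite{BMV}.

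\section{Proof of Main Theorem: Construction}

It remains to prove Proposition \ref{P realization}. We fix $\rho_1$ and $\rho_2$.

\subsection{Two quadratic forms}

Let $j \in \{1,2\}$. Since $w r_{e_a} w^{-1} = r_{we_a}$, there are vectors $u_{j,i} \in \bbF_p[t]^l$ with $\varphi(u_{j,i}) = 1$ such that $\rho_j(\sigma_i)$ acts on $V$ as $r_{u_{j,i}}$. We take $u_{j,i} = e_i$ for $i \leq l$. Thus, the linear map
\[
\lambda_j: K^n \to V, \qquad x \mapsto \sum_i x_i u_{j,i},
\]
is surjective. Put $c_{j,ii'} = b(u_{j,i},u_{j,i'}) \in \bbF_p[t]$, so that
\[
\varphi_j(x) := \varphi(\lambda_j(x)) = \sum_i x_i^2 + \sum_{i<i'} c_{j,ii'}\, x_i x_{i'}.
\]
Let $r_{j,i}$ be the linear automorphism of $K^n$ that changes only the $i$-th coordinate, by
\begin{equation}\label{eq reflection}
x_i \longmapsto -x_i - \sum_{i' \neq i} c_{j,ii'}\,x_{i'}.
\end{equation}
It subtracts $b(\lambda_j(x),u_{j,i})$ from $x_i$. Hence
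\begin{equation}\label{eq equivariant}
\lambda_j \circ r_{j,i} = \rho_j(\sigma_i) \circ \lambda_j.
\end{equation}

\subsection{The variety $Y$}

Let $P = (\bbP^1)^n$, with affine coordinates $x_i$ and $y_i = 1/x_i$ on the $i$-th factor. The polynomial
\[
F_0 = \varphi_1(x_1,\dots,x_n) + (x_1\cdots x_n)^2\,\varphi_2(x_1^{-1},\dots,x_n^{-1})
\]
has degree two in each $x_i$. We view it as a section of $\cO_P(2,\dots,2)$ with coefficients in $k[t]$. Up to terms of degree $2n-2 > 2$, its local expression is $\varphi_1(x)$ at $x = 0$ and $\varphi_2(y)$ at $y = 0$.

Let $m = n+3$ and $B = \bbP^m$, with coordinates $t_0,\dots,t_m$. Let $T \subseteq B$ be the line $t_2 = \dots = t_m = 0$. We identify its function field with $K$ by $t = t_1/t_0$. Choose an integer $d \geq \max(3^n, \deg_t F_0)$, and note that $d > m+1$. Put
\[
F = t_0^d F_0 + \sum_{a=2}^m t_a G_a,
\]
where the $G_a$ are forms of multidegree $(2,\dots,2;d-1)$ on $P \times B$. Let $Y \subseteq P \times B$ be the zero scheme of $F$, and let $\pi: Y \to B$ be the projection. For each $i$, write
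\[
F = A_i x_i^2 + B_i x_i + C_i,
\]
where $A_i,B_i,C_i$ are forms of multidegree $(2,\dots,2;d)$ on $(\bbP^1)^{n-1} \times B$.

\begin{Lemma}\label{L general}
For general $G_2,\dots,G_m$, the following hold.
\begin{enumerate}
\item The scheme $Y$ and the general fiber of $\pi$ are smooth and irreducible.
\item For each $i$, the locus $\{A_i = B_i = C_i = 0\}$ has codimension at least $3$ in $(\bbP^1)^{n-1}\times B$.
\item The coefficients of $F$, as a polynomial in $t_0,\dots,t_m$, span $H^0(P,\cO(2,\dots,2))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
At a point $z \notin P \times T$, some $t_a$ with $a \geq 2$ is non-zero. Since $\cO(2,\dots,2;d-1)$ is very ample, the forms $\sum t_aG_a$ realize every first-order jet at $z$. So being singular at $z$ imposes $n+m+1$ independent affine-linear conditions on the $G_a$. By a dimension count, a general $Y$ is smooth outside $P \times T$. Along $P \times T$, we have $\partial F/\partial t_a = G_a$ for $a \geq 2$. These $n+2$ general forms have no common zero on the $(n+1)$-dimensional variety $P \times T$. Hence $Y$ is smooth.

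The fiber over a fixed point of $B \setminus T$ is a general member of $|\cO_P(2,\dots,2)|$, so it is smooth. Thus the general fiber is smooth as well. Both $Y$ and the general fiber are connected, being ample divisors. This proves (1).

At a point over $B \setminus T$, the vanishing of $A_i,B_i,C_i$ imposes three independent conditions on the $G_a$. The points over $T$ form a subset of codimension $m-1 \geq 3$. This gives (2). Finally, the coefficients of the $d \geq 3^n$ monomials $t_0^{d-r}t_2^r$ with $1 \leq r \leq d$ are general, which gives (3).
\end{proof}

We fix such a choice. Let $h_i$ and $H$ be the pull-backs to $Y$ of the hyperplane classes of the $i$-th factor $\bbP^1$ and of $B$. By adjunction, $K_Y = (d-m-1)H$, so $\omega_Y$ is globally generated and Lemma \ref{L blowup} applies.

By the K\"unneth formula, $\cO_{P \times B}(-rY)$ has cohomology only in top degree for $r \geq 1$. Hence $H^i(Y,\cO_Y(-rY)) = 0$ for $i = 1,2$ and $r \geq 1$. For an ample divisor of dimension at least three in a smooth projective variety, this vanishing implies in every characteristic that restriction is an isomorphism on Picard groups \cite[Expos\'e XII, Corollaire 3.6]{SGA2}. Therefore
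\[
\Pic(Y) = \bbZ h_1 \oplus \dots \oplus \bbZ h_n \oplus \bbZ H.
\]

\subsection{The birational automorphisms of $Y$}

We let $\sigma_i$ act on $Y$ by exchanging the two roots of $F$ in the variable $x_i$, that is, by
\begin{equation}\label{eq sigma}
x_i \longmapsto -x_i - B_i/A_i, \qquad \text{or equivalently} \qquad y_i \longmapsto -y_i - B_i/C_i.
\end{equation}
This defines a homomorphism from $W_n$ to $\Bir(Y/B) = \{g \in \Bir(Y) \mid \pi \circ g = \pi\}$.

\begin{Lemma}\label{L automorphisms}
The only automorphism $g$ of $Y$ with $\pi\circ g = \pi$ is the identity.
\end{Lemma}

\begin{proof}
Since $n - 1 \geq 3$, the forms $A_i,B_i,C_i$ have a common zero over every point of $B$. So every fiber of $\pi$ contains a curve of degree $1$ with respect to $h_i$ and of degree $0$ with respect to the other $h_{i'}$. It follows that $\sum a_ih_i + eH$ is non-negative on all curves in fibers of $\pi$ if and only if all $a_i \geq 0$.

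The map $g^*$ preserves this cone and fixes $H$. Hence $g^*h_i = h_{\tau(i)} + c_iH$ for a permutation $\tau$ and integers $c_i$. Let $D$ be an ample class. From $h_i^2 = h_{\tau(i)}^2 = 0$, we get
\[
0 = (g^*h_i)^2\cdot h_{\tau(i)} \cdot D^{\dim Y - 3} = c_i^2\, H^2 \cdot h_{\tau(i)} \cdot D^{\dim Y - 3}.
\]
The last intersection number is positive, so $c_i = 0$.

The line bundle $\cO_{P\times B}(h_i - Y)$ has degree $-1$ on the $i$-th factor, so it has no cohomology. Thus $|h_i|$ defines the $i$-th projection $Y \to \bbP^1$. It follows that $g$ is the restriction of $\psi \times \id_B$ for some $\psi \in \Aut(P)$. A lift of $\psi$ to $H^0(P,\cO(2,\dots,2))$ multiplies $F$ by a constant, so it is a scalar by Lemma \ref{L general}(3). As $\cO(2,\dots,2)$ is very ample, $\psi = \id$.
\end{proof}

\begin{Lemma}\label{L birational}
The homomorphism $W_n \to \Bir(Y/B)$ is an isomorphism. Moreover, for every $g \in \Bir(Y)$, there is $\bar g \in \PGL_{m+1}(k)$ with $\pi \circ g = \bar g\circ\pi$.
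\end{Lemma}

\begin{proof}
By Lemma \ref{L blowup}(1), the group $\Bir(Y)$ acts on $\Pic(Y)$. By Lemma \ref{L general}(2), the projection that forgets $x_i$ is finite and flat of degree two outside a subset of codimension at least two in $Y$. There, $\sigma_i$ is its canonical involution, and the norm of the divisor $\{x_i = 0\}$ is $\{C_i = 0\}$. Hence
\[
\sigma_i^*h_i = -h_i + 2\sum_{i' \neq i} h_{i'} + dH,
\]
while $\sigma_i^*$ fixes $H$ and the other $h_{i'}$. On the coefficients $a_1,\dots,a_n$ of a class $\sum a_ih_i + eH$, it acts by
\begin{equation}\label{eq coefficients}
a_i \longmapsto -a_i, \qquad a_{i'} \longmapsto a_{i'} + 2a_i \quad (i' \neq i).
\end{equation}

\emph{Injectivity.} Let $\gamma = \sigma_{i_1}\cdots\sigma_{i_r}$ be a reduced word with $r \geq 1$. By \eqref{eq coefficients} and induction on $r$, the coefficients of $\gamma^*(h_1 + \dots + h_n)$ satisfy
\begin{equation}\label{eq negative}
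a_{i_r} < 0 \qquad \text{and} \qquad a_{i_r} + a_i > 0 \quad \text{for } i \neq i_r.
\end{equation}
So $\gamma$ acts non-trivially.

\emph{Surjectivity.} Let $g \in \Bir(Y/B)$ and $D = h_1 + \dots + h_n + H$. For $\gamma \in W_n$, write $(g\gamma)^*D = \sum a_ih_i + eH$. This class is effective, hence so is its restriction to a general fiber of $\pi$. On that fiber, all $h_i$ have the same positive degree with respect to $D$. Therefore $\sum a_i \geq 0$, and we may choose $\gamma$ such that this sum is minimal. By \eqref{eq coefficients}, replacing $\gamma$ by $\gamma\sigma_i$ adds $(2n-4)a_i$ to the sum. Hence all $a_i$ are non-negative.

As $(g\gamma)^*H = H$, the class $(g\gamma)^*(D + rH)$ is globally generated for $r \gg 0$. The class $D + rH$ is very ample, and the pseudo-automorphism $g\gamma$ identifies the two complete linear systems. So $g\gamma$ is a morphism. A birational morphism of smooth projective varieties that contracts no divisor is an isomorphism. By Lemma \ref{L automorphisms}, we get $g\gamma = \id$.

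Finally, $\pi_*\cO_Y = \cO_B$ by Lemma \ref{L general}(1). So $|K_Y|$ defines the composition of $\pi$ with a Veronese embedding. Every $g \in \Bir(Y)$ acts linearly on $H^0(Y,\omega_Y)$ and preserves the image of this morphism, which gives $\bar g$.
\end{proof}

\subsection{The centers of the blow-ups}

We first rigidify the base. Let $B^\circ \subseteq B \setminus T$ be a dense open subset over which the fibers $Y_a$ of $\pi$ are smooth hypersurfaces in $P$.

\begin{Lemma}\label{L points}
There is a finite set $\Lambda \subseteq B^\circ(k)$ whose stabilizer in $\PGL_{m+1}(k)$ is trivial.
\end{Lemma}

\begin{proof}
Let $\Lambda_0 \subseteq B^\circ(k)$ consist of $m+3$ points in general linear position. The set $\Phi$ of non-trivial projective transformations that map at least $m+2$ points of $\Lambda_0$ into $\Lambda_0$ is finite. Choose $a \in B^\circ(k) \setminus \Lambda_0$ such that $g(a) \notin \Lambda_0 \cup \{a\}$ for all $g \in \Phi$. A non-trivial transformation preserving $\Lambda = \Lambda_0 \cup \{a\}$ would lie in $\Phi$, contrary to the choice of $a$.
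\end{proof}

Next, consider the two disjoint curves
\[
S_1 = \{x = 0\} \times T, \qquad S_2 = \{y = 0\}\times T.
\]
The restriction of $F$ to $P \times T$ vanishes to order two along $S_j$. So $S_j$ lies in $Y$, and all directions tangent to $P$ along $S_j$ are tangent to $Y$. Let $N_j$ be the generic fiber of the normal bundle of $S_j$ in $Y$. The directions tangent to $P$ form a subspace of the $K$-vector space $N_j$. We identify this subspace with $K^n$, using the coordinates $x$ if $j = 1$ and $y$ if $j = 2$.

\begin{Lemma}\label{L derivative}
Each $\sigma_i$ is an automorphism of a neighborhood of the generic point of $S_j$ and restricts to the identity on $S_j$. Its derivative preserves $K^n \subseteq N_j$ and acts there as $r_{j,i}$.
\end{Lemma}

\begin{proof}
Let $j = 1$, and work in the chart $t_0 = 1$. On $P \times T$, we have
\[
A_i \equiv 1, \qquad B_i \equiv \sum_{i' \neq i} c_{1,ii'}\,x_{i'} \qquad \bmod (x_1,\dots,x_n)^2.
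\]
The first formula in \eqref{eq sigma} is therefore regular at the generic point of $S_1$ and fixes $S_1$ pointwise. Its linear part in the directions tangent to $P$ is \eqref{eq reflection}. For $j = 2$, use the coordinates $y$ and the second formula in \eqref{eq sigma}.
\end{proof}

Let $Y' \to Y$ be the blow-up of the pairwise disjoint smooth subvarieties $S_1$, $S_2$ and $Y_a$ for $a \in \Lambda$. Denote the exceptional divisors by $E_1$, $E_2$ and $E_a$. The generic fiber of $E_j \to S_j$ is the space $\bbP(N_j)$ of lines in $N_j$.

For $w \in W_l$, let $Z_j(w) \subseteq E_j$ be the closure of
\[
\bbP\big(\lambda_j^{-1}(wU)\big) \subseteq \bbP(K^n) \subseteq \bbP(N_j).
\]
Since $S_j$ is a smooth curve, every subspace of $N_j$ extends to a subbundle of the normal bundle. So $Z_j(w)$ is a projective bundle over $S_j$. In particular, it is a smooth subvariety of codimension at least two in $Y'$. Let $z_j(w)$ be the valuation given by the exceptional divisor of its blow-up. We define
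\[
X_w := \text{the blow-up of } Y' \text{ along } Z_1(1) \sqcup Z_2(w).
\]
This is a smooth projective variety with
\begin{equation}\label{eq exceptional}
\Exc(X_w/Y) = \{E_a \mid a \in \Lambda\} \cup \{E_1,\ E_2,\ z_1(1),\ z_2(w)\}.
\end{equation}

\begin{Lemma}\label{L action}
Every $\gamma \in W_n$ fixes the valuations $E_a$, $E_1$ and $E_2$, and maps $z_j(w)$ to $z_j(\rho_j(\gamma)w)$. The valuations $z_j(w)$, for $j \in \{1,2\}$ and $w \in W_l$, are pairwise distinct.
\end{Lemma}

\begin{proof}
For the first claim, it suffices to treat $\gamma = \sigma_i$. This is an automorphism over $B$ of the open set $Y \cap \{A_i \neq 0\}$. The open set meets $Y_a$, since $Y_a$ is an integral hypersurface of degree two in $x_i$. So $\sigma_i$ fixes $E_a$.

By Lemma \ref{L derivative}, $\sigma_i$ lifts to an automorphism of a neighborhood of $\bbP(N_j)$ in $Y'$, acting on $\bbP(N_j)$ through its derivative. Thus it fixes $E_j$. By \eqref{eq equivariant}, it maps $\lambda_j^{-1}(wU)$ to $\lambda_j^{-1}(\rho_j(\sigma_i)wU)$, and hence $z_j(w)$ to $z_j(\rho_j(\sigma_i)w)$.

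The center of $z_j(w)$ on $Y'$ is $Z_j(w)$. These centers are pairwise distinct by Lemma \ref{L hyperplane} and the surjectivity of $\lambda_j$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{P realization}]
By Lemma \ref{L blowup}(2), a pseudo-isomorphism $X_w \dashrightarrow X_{w'}$ is the same as an element $g \in \Bir(Y)$ that maps $\Exc(X_w/Y)$ onto $\Exc(X_{w'}/Y)$. Let $g$ be such an element, and let $\bar g$ be as in Lemma \ref{L birational}. The images in $B$ of the divisors in \eqref{eq exceptional} are the points of $\Lambda$ and the line $T$. Hence $\bar g(\Lambda) = \Lambda$, and $\bar g = \id$ by Lemma \ref{L points}. By Lemma \ref{L birational}, we get $g \in W_n$.

By Lemma \ref{L action}, an element $\gamma \in W_n$ maps $\Exc(X_w/Y)$ onto $\Exc(X_{w'}/Y)$ if and only if $\rho_1(\gamma) = 1$ and $\rho_2(\gamma)w = w'$. This is the required description.

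Let $\bbF_q$ be a finite field over which $F$ and the points of $\Lambda$ are defined. Then $Y$, $Y'$ and the $\sigma_i$ are defined over $\bbF_q$. The subspaces $\lambda_j^{-1}(wU)$ are defined over $\bbF_p(t)$, so all $X_w$ are defined over $\bbF_q$. The variety $Y'$ and the maps $\lambda_j$ are fixed. An equation of $wU$ is obtained from $w$ by multiplying matrices, and closures and blow-ups are computed by elimination. Hence equations for $X_w$ are computable from $w$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{Remark}\label{R biregular}
Suppose that $\gamma \in W_n$ induces an isomorphism $X_w \to X_{w'}$. The blow-ups do not change a general fiber of $\pi$, so $\gamma$ restricts to an automorphism of that fiber. Then $\gamma^*(h_1 + \dots + h_n)$ is ample on the fiber. By \eqref{eq negative} and the curves found in the proof of Lemma \ref{L automorphisms}, this forces $\gamma = 1$. Thus the $X_w$ are pairwise non-isomorphic and have no non-trivial automorphisms.
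\end{Remark}

\end{document}
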